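\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\ve}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Immersions of convex hyperbolic domains]{On isometric immersions of convex domains of the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Hilbert and Efimov, neither the hyperbolic plane nor a hyperbolic half-plane has a regular isometric immersion in $\R^3$. Many unbounded convex domains do have one: horodiscs, strips, large classes of ideal polygons, and domains containing two horodiscs. These results leave open whether half-planes are the only obstruction.

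\smallskip

We prove that they are not. There is an absolute constant $R_0$ such that the $R_0$-neighbourhood of an \emph{ideal triangle} has no $C^3$ isometric immersion in $\R^3$. This convex domain has linear area growth and only three points at infinity. The number three is optimal: all metric neighbourhoods of a convex set can be immersed if and only if the set has at most two points at infinity. Further non-immersible examples are unions of three horodiscs, an ideal polygon, and compact pairs of pants with wide collars. The proof rests on a logarithmic area bound for solutions of the sine-Gordon equation with values in $(0,\pi)$, valid on rectangles of arbitrary length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

Consider a surface of Gauss curvature $-1$ in $\R^3$, parametrized by arc length along its two families of asymptotic curves. Its metric reads $dx^2+2\cos\omega\,dx\,dy+dy^2$, and the angle $\omega$ between the two families satisfies
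\begin{equation}\label{SG}
\omega_{xy}=\sin\omega,\qquad 0<\omega<\pi .
\end{equation}
The sine-Gordon equation has plenty of entire solutions, but none of them obeys the two inequalities in \eqref{SG}. This is the core of Hilbert's theorem \cite{Hil,Hol}: the hyperbolic plane $\Hy$ has no regular isometric immersion in $\R^3$. On the other hand, the universal cover of the pseudosphere realizes a horodisc, and with it every bounded part of $\Hy$. The classical problem is thus to decide \emph{which unbounded domains of $\Hy$ can be immersed}; see the accounts in \cite{Roz,HH}.

\medskip

On the negative side, Efimov \cite{Ef75} proved that a half-plane cannot be immersed, and Vorob'eva \cite{Vor} lowered the regularity in this result to $C^2$. On the positive side, Poznyak immersed strips of constant width (see \cite{Poz73}) and two large classes of ideal polygons, which include all those with finitely many vertices \cite{Poz77}. Kaidasov and Shikin \cite{KS} immersed a convex domain containing two horodiscs, and Tunitskii \cite{Tun} treated strips of unbounded width. The question left between these two groups of results is the following.

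\medskip
\begin{center}
\emph{Can every convex domain of $\Hy$ that contains no half-plane be immersed in $\R^3$?}
\end{center}
\medskip

To our knowledge this has remained open, and every convex domain known to be non-immersible contains a half-plane. We answer it in the negative. For $S\subset\Hy$, write
\[
N_R(S):=\{p\in\Hy:\ \dist(p,S)<R\},
\]
and call \emph{points at infinity} of $S$ its accumulation points on the ideal circle. Recall that all ideal triangles are congruent, and that $N_R(S)$ is convex when $S$ is.

\begin{thm}\label{T1}
There is an absolute constant $R_0>0$ such that, for an ideal triangle $\Delta\subset\Hy$, the convex domain $N_{R_0}(\Delta)$ has no isometric immersion of class $C^3$ in $\R^3$.
\end{thm}

A half-plane has exponential area growth and a whole arc of points at infinity. The domain $N_{R_0}(\Delta)$ consists of a bounded piece and three half-strips of bounded width. The obstruction is purely intrinsic, and Theorem \ref{T5} below states it in that form.

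\subsection{Sets with two points at infinity}
The number of ends in Theorem \ref{T1} cannot be reduced, however wide the ends are allowed to be.

\begin{thm}\label{T2}
Every closed subset of $\Hy$ with at most two points at infinity has an open neighbourhood that admits a $C^\infty$ isometric immersion in $\R^3$.
\end{thm}

Theorem \ref{T2} is in the line of \cite{Poz73,KS,Tun}, and we claim no priority for it. We include a short proof because we need it with no restriction on the width. Together, the two theorems classify convex sets up to thickening.

\begin{cor}\label{C1}
For a nonempty closed convex set $C\subset\Hy$, the following are equivalent.
\begin{enumerate}
\item $N_R(C)$ has a $C^\infty$ isometric immersion in $\R^3$ for every $R>0$.
\item $N_{R_0}(C)$ has a $C^3$ isometric immersion in $\R^3$.
\item $C$ has at most two points at infinity.
\end{enumerate}
\end{cor}

The next examples show that the positive results recalled above stop at a natural place.

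\begin{cor}\label{C2}
None of the following has a $C^3$ isometric immersion in $\R^3$:
\begin{enumerate}
\item[(a)] the union of three horodiscs with distinct centres, when they are large enough;
\item[(b)] a suitable convex ideal polygon, whose countably many vertices accumulate at exactly three points;
\item[(c)] the $R_0$-neighbourhood of the convex core of any complete hyperbolic surface with non-elementary fundamental group. In particular, this applies to every compact hyperbolic pair of pants with geodesic boundary, enlarged by collars of width $R_0$.
\end{enumerate}
\end{cor}

\medskip

Let us place these statements among other extensions of Hilbert's theorem. Efimov \cite{Ef64} replaced constant curvature by $K\le-1$ for complete surfaces, and Mendon\c ca \cite{Men} treated complete ends with compact boundary and infinite total curvature. In our setting the boundary is noncompact and every point is at bounded distance from it. Quantitative versions for geodesic discs appear in \cite{SV,Peak}, where the principal curvatures are bounded from below in terms of the radius. Such bounds do not apply directly here, since $N_{R_0}(\Delta)$ has finite inradius and each of its compact subsets can be immersed. With less regularity, asymptotic curves may branch and the theory is different \cite{SV,DKM}. With one more dimension, the whole plane embeds \cite{Gui}.

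\medskip

The classical ingredients of our proof are the area formula of Hazzidakis \cite{Haz} and the monotonicity of angle differences used by Holmgren \cite{Hol}. We turn them into an area bound that does not depend on the length of the rectangle (Lemma \ref{Larea}). It implies that, far from the boundary, the asymptotic curves organize themselves along an approximate foliation by geodesics. The presence of three ends forces these geodesics to diverge inside one of the ends. Finally, we show that divergence cannot go on forever in a strip.

\subsection*{Organization of this article}
Section \ref{S2} introduces Chebyshev nets and proves the area bound. Theorem \ref{T2} is proved in Section \ref{S3}. Section \ref{S4} describes a net far from the boundary of its domain, and Section \ref{S5} gives the intrinsic form of Theorem \ref{T1}. Its proof occupies Sections \ref{S6}--\ref{S8}, and the corollaries are derived at the end of Section \ref{S8}. Two standard computations are placed in the appendices.

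\section{Chebyshev nets and the sine-Gordon equation}\label{S2}

\subsection{Definitions}
Let $\Omega\subset\Hy$ be open and connected. The \emph{depth} of $p\in\Omega$ is its distance to $\Hy\setminus\Omega$.

\begin{defn}[Chebyshev net]
A Chebyshev net on $\Omega$ is a pair $(T_1,T_2)$ of $C^1$ unit vector fields, linearly independent at each point, such that
\begin{equation}\label{Cheb}
\nabla_{T_1}T_2=\nabla_{T_2}T_1=0 .
\end{equation}
We denote by $\omega\in(0,\pi)$ the angle between them, and orient $\Omega$ by $(T_1,T_2)$.
\end{defn}

Exchanging the two fields, or changing the sign of one of them, gives again a Chebyshev net. The next fact is classical; see Appendix \ref{AA}.

\begin{lem}\label{Lnet}
If $\Omega$ is simply connected and has a $C^3$ isometric immersion in $\R^3$, then $\Omega$ carries a Chebyshev net.
\end{lem}

By \eqref{Cheb} the two fields commute. Let $\varphi^1,\varphi^2$ be their local flows. Their orbits will be called $x$-lines and $y$-lines, or coordinate lines.

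\begin{defn}[Coordinate rectangle]
A coordinate rectangle is a map $X:I\times J\to\Omega$, with $I,J$ compact intervals (possibly points), such that $\partial_xX=T_1\circ X$ and $\partial_yX=T_2\circ X$. It need not be injective. We write $\omega(x,y)$ for $\omega(X(x,y))$.
\end{defn}

We shall use three elementary properties.
\begin{enumerate}
\item[(R1)] Two coordinate rectangles that agree at one point agree on their common domain.
\item[(R2)] If $p$ has depth $>2r$, then $X_p(x,y):=\varphi^1_x\varphi^2_y(p)$ is a coordinate rectangle on $[-r,r]^2$.
\item[(R3)] If all points of $X(I\times J)$ have depth $>2r$, then $X$ extends to the rectangle obtained by enlarging $I$ and $J$ by $r$ on each side.
\end{enumerate}
Indeed, (R1) is uniqueness for ODEs, and (R2) is the commutation of the flows. For (R3) one patches the squares given by (R2): two of them that overlap contain the midpoint of their centres, where both agree with $X$.

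We also need to compare curves. A curve $c$ of speed at most one is determined by an orthonormal frame at its initial point and by the components $v$ of $c'$ in the parallel transport of this frame. The moving frame solves a linear ODE in $SO(2,1)$ whose coefficients are linear in $v$. Hence, for two such curves on $[0,l]$ with the same initial frame, Gronwall's lemma gives
\begin{equation}\label{dev}
\sup_{[0,l]}\dist(c,\tilde c)\le C(l)\,\|v-\tilde v\|_{L^1(0,l)} .
\end{equation}

\subsection{A logarithmic area bound}
Along an $x$-line the field $T_2$ is parallel, and the tangent $T_1$ makes the angle $-\omega$ with it. Along a $y$-line the field $T_1$ is parallel, and the tangent makes the angle $\omega$ with it. The geodesic curvatures of these lines are therefore $-\omega_x$ and $\omega_y$. Applying Gauss--Bonnet to small rectangles and summing, one obtains the Hazzidakis formula \cite{Haz}, which is the integrated form of \eqref{SG}:
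\begin{equation}\label{Haz}
\begin{aligned}
A([x_1,x_2]\times[y_1,y_2])&:=\int_{y_1}^{y_2}\!\!\int_{x_1}^{x_2}\sin\omega\,dx\,dy\\
&\phantom{:}=\omega(x_2,y_2)-\omega(x_1,y_2)-\omega(x_2,y_1)+\omega(x_1,y_1).
\end{aligned}
\end{equation}
In particular $A<2\pi$ for every coordinate rectangle. The middle part of a wide rectangle has much smaller area.

\begin{lem}[Area bound]\label{Larea}
Let $X$ be a coordinate rectangle on $[-L,L]\times J$, and $0<r<L$. Then
\begin{equation}\label{area}
A([-r,r]\times J)\le\frac{40}{\log(L/r)} .
\end{equation}
The same holds with the roles of $x$ and $y$ exchanged.
\end{lem}

\begin{proof}
We may assume that $J$ is not a point. For $0<s\le L$ put $a(s):=A([-s,s]\times J)\in(0,2\pi)$ and $\delta_s(y):=\omega(s,y)-\omega(-s,y)$. By \eqref{Haz},
\[
0<\delta_s'(y)=\int_{-s}^s\sin\omega(x,y)\,dx\le 2s,
\]
and $\delta_s(J)$ is an interval of length $a(s)$. Since $|\sin(\alpha-\beta)|\le\sin\alpha+\sin\beta$ for $\alpha,\beta\in(0,\pi)$,
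\[
a'(s)=\int_J\big(\sin\omega(s,y)+\sin\omega(-s,y)\big)dy\ge\int_J|\sin\delta_s(y)|\,dy\ge\frac1{2s}\int_{\delta_s(J)}|\sin\tau|\,d\tau .
\]
The integral of $|\sin|$ over an interval of length $a$ is at least $4\sin^2(a/4)\ge 2a^2/\pi^2$ if $a\le\pi$, and at least $2$ if $a\ge\pi$. In both cases it is at least $a^2/20$, because $a<2\pi$. Thus $(-1/a)'\ge 1/(40s)$, and we integrate from $r$ to $L$.
\end{proof}

\begin{rem}
The right-hand side of \eqref{area} does not involve $J$. This is what allows us to follow a coordinate line for an arbitrarily long time without accumulating errors (Lemma \ref{Lpers}), and hence to work in ends of bounded width.
\end{rem}

\section{Sets with two points at infinity. Proof of Theorem \ref{T2}}\label{S3}

Let $S$ be as in Theorem \ref{T2}. Choose a geodesic whose two endpoints include the points at infinity of $S$, and let $(s,r)$ be Fermi coordinates around it, so that the metric is $dr^2+\cosh^2r\,ds^2$. Each slab $\{s_1\le s\le s_2\}$ meets $S$ in a compact set. Hence there is a continuous function $m>0$ such that
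\[
S\subset V:=\{(s,r):\ |r|<m(s)\}.
\]
We shall immerse the simply connected open set $V$. In the variables $t=x+y$, $z=x-y$, $\theta=\omega/2$, the sine-Gordon equation becomes
\begin{equation}\label{SGt}
\theta_{tt}-\theta_{zz}=\sin\theta\cos\theta .
\end{equation}
On the set $U:=\{0<\theta<\pi/2\}$, the forms
\[
g=\cos^2\theta\,dt^2+\sin^2\theta\,dz^2,\qquad \II=\sin\theta\cos\theta\,(dt^2-dz^2)
\]
satisfy the Gauss--Codazzi equations, and $g$ has curvature $-1$. By Bonnet's theorem, it suffices to find a smooth solution of \eqref{SGt} and a local isometry from $V$ into $(U,g)$.

\medskip

\textbf{Step 1. The data.} For $T\ge1$ choose $\kappa(T)>0$, nonincreasing in $T$, with the following properties: $\kappa T\le1$, $\kappa\cosh T\le1$, and every curve in $\Hy$ of length $\le T$ and geodesic curvature at most $2\kappa\cosh T$ in absolute value stays within $1/2$ of its initial tangent geodesic. The last requirement can be met by \eqref{dev}. Take a smooth function $h>0$ with $|h'|\le1$ and
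\[
h(s)\le\kappa\big(2m(s_0)+1\big)\qquad\text{whenever }|s-s_0|\le2 .
\]
For instance, a sum of translated bump functions with small coefficients will do. The map $z(s):=\int_0^s d\sigma/\sin h(\sigma)$ is a diffeomorphism of $\R$. Let $\theta$ be the solution of \eqref{SGt} with
\[
\theta(0,z(s))=h(s),\qquad\theta_t(0,\cdot)=0 .
\]
It is smooth on $\R^2$, since the nonlinearity is globally Lipschitz, and it is even in $t$. Thus $\{t=0\}$ is a geodesic of $g$, with arc length $s$.

\medskip

\textbf{Step 2. Bounds on $\theta$.} Fix $s_0$, and put $T:=2m(s_0)+1$, $\kappa:=\kappa(T)$ and
\[
P:=[-T,T]\times[z(s_0-1),z(s_0+1)] .
\]
On $[s_0-2,s_0+2]$ we have $z'\ge1/\kappa\ge T$. Hence the backward characteristic triangles of the points of $P$ have their bases in $[z(s_0-2),z(s_0+2)]$, where the data satisfy $0<\theta\le\kappa$ and $|\theta_z|\le\kappa$. For $t\ge0$, d'Alembert's formula reads
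\begin{equation}\label{dAl}
\theta(t,z)=\frac{\theta(0,z+t)+\theta(0,z-t)}2+\frac12\int_0^t\!\!\int_{z-(t-\tau)}^{z+(t-\tau)}(\sin\theta\cos\theta)(\tau,\zeta)\,d\zeta\,d\tau .
\end{equation}
Gronwall's lemma, applied to \eqref{dAl} and to its $z$-derivative, gives $|\theta|,|\theta_z|\le\kappa\cosh T\le1$ on these triangles. The right-hand side of \eqref{dAl} would be positive at an earliest zero of $\theta$, so there is no such zero. Therefore $P\subset U$, and $\cos\theta>1/2$ on $P$.

\medskip

\textbf{Step 3. Normal geodesics.} Develop $(P,g)$ into $\Hy$, sending the point $(0,z(s))$ to the point with Fermi coordinates $(s,0)$. The sides $z=z(s_0\pm1)$ leave the axis orthogonally, have length at most $T$ in each direction, and have geodesic curvature $|\theta_z|/\cos\theta\le2\kappa\cosh T$. Since $s$ is a $1$-Lipschitz function on $\Hy$, their images do not meet the geodesic $\{s=s_0\}$. So the $g$-geodesic normal to the axis at $(0,z(s_0))$ cannot reach these sides. Along it, $|t|$ is at most twice the arc length. Hence it stays inside $P$ for length $m(s_0)$ in both directions.

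The normal exponential map of the axis is thus defined on all of $V$, with values in $U$. As $g$ has curvature $-1$, this map pulls $g$ back to $dr^2+\cosh^2r\,ds^2$. Theorem \ref{T2} follows. \qed

\section{Chebyshev nets far from the boundary}\label{S4}

All constants in this section are independent of the domain and of the net.

\subsection{The local model}
At large depth a coordinate square collapses onto a geodesic. One family of coordinate lines may run back and forth along this geodesic, but then the other one is straight.

\begin{lem}[Local model]\label{Lmodel}
Given $M\ge1$ and $\ve>0$, there is $L>2M$ with the following property. If $p$ has depth $>L$, there are a unit speed geodesic $\gamma$ with $\gamma(0)=p$, and $1$-Lipschitz functions $F,G$ vanishing at $0$, such that
\begin{equation}\label{model}
\dist\big(X_p(x,y),\gamma(F(x)+G(y))\big)<\ve\qquad\text{for }|x|,|y|\le M,
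\end{equation}
and such that $F(x)\equiv x$ or $G(y)\equiv y$.
\end{lem}

\begin{proof}
Take any sequence of nets and of points $p$ whose depths tend to infinity. It is enough to obtain the conclusion along a subsequence, with $\ve$ replaced by $o(1)$. We omit the index of the sequence. Let $Q:=[-M,M]^2$. By (R2) and Lemma \ref{Larea}, $A(Q)=o(1)$. Put
\[
u(x):=-\omega(x,0),\qquad v(y):=\omega(0,y)-\omega(0,0).
\]
Then \eqref{Haz} gives, uniformly on $Q$,
\begin{equation}\label{split}
\omega(x,y)=v(y)-u(x)+o(1),\qquad\text{and so}\qquad\iint_Q|\sin(v(y)-u(x))|\,dx\,dy=o(1).
\end{equation}
By Fubini there is a value $c$ of $u$ with $\int_{-M}^M|\sin(v-c)|=o(1)$. From \eqref{split} and the subadditivity of $|\sin|$ we also get $\int_{-M}^M|\sin(u-c)|=o(1)$. Let $j(x)$ and $k(y)$ be the integers nearest to $(u(x)-c)/\pi$ and $(v(y)-c)/\pi$, ties being rounded down. Then
\begin{equation}\label{L1}
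\|u-c-\pi j\|_{L^1(-M,M)}+\|v-c-\pi k\|_{L^1(-M,M)}=o(1).
\end{equation}

\emph{One of the two parities is almost constant.} Since $0<\omega<\pi$, \eqref{split} and \eqref{L1} show that $k(y)-j(x)\in\{0,1\}$ outside a set $B\subset Q$ of measure $o(1)$. Let $\mu$ be the smaller of the measures of $\{j\text{ even}\}$ and $\{j\text{ odd}\}$, and define $\nu$ in the same way for $k$. The quadruples $(x_1,x_2,y_1,y_2)$ with $j(x_1)\ne j(x_2)$ and $k(y_1)\ne k(y_2)$ form a set of measure at least $\mu^2\nu^2$. For each of them, two of the four numbers $k(y_b)-j(x_a)$ differ by at least $2$, so one of the four points $(x_a,y_b)$ lies in $B$. Thus $\mu^2\nu^2\le4(2M)^2|B|=o(1)$. Along a subsequence, $\mu=o(1)$ or $\nu=o(1)$.

\emph{The geodesic.} Let $e$ be the vector $T_2(p)$ rotated by the angle $c$, and let $\gamma$ be the geodesic with $\gamma'(0)=e$. Fix $(x,y)\in Q$, and transport $e$ along the image of the path $(0,0)\to(x,0)\to(x,y)$. On the first leg $T_2$ is parallel, so at $(x',0)$ the field $T_1$ makes the angle $u(x')-c$ with $e$. On the second leg $T_1$ is parallel, so at $(x,y')$ the field $T_2$ makes the angle
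\[
u(x)-c+\omega(x,y')=v(y')-c+o(1)
\]
with $e$. By \eqref{L1} and \eqref{dev}, estimate \eqref{model} holds with error $o(1)$ for
\[
F(x):=\int_0^x(-1)^{j},\qquad G(y):=\int_0^y(-1)^{k}.
\]
If $\mu=o(1)$, then $F(x)=\pm x+o(1)$ with a fixed sign. After reversing $\gamma$ if necessary, which changes the signs of $F$ and $G$, we may replace $F(x)$ by $x$. If $\nu=o(1)$ we do the same with $G$.
\end{proof}

\subsection{The line field}
For $p$ of depth $>2$ put $v_i(p):=\exp_p^{-1}(\varphi^i_1(p))$, and consider the symmetric tensor $v_1\otimes v_1+v_2\otimes v_2$. In the situation of Lemma \ref{Lmodel} it is within $O(\ve)$ of
\[
\big(F(1)^2+G(1)^2\big)\,\gamma'(0)\otimes\gamma'(0),\qquad 1\le F(1)^2+G(1)^2\le2 .
\]
So at large depth its largest eigenvalue is simple. The corresponding eigenline defines a \emph{continuous line field} $\lambda$, and $\lambda(p)$ makes an angle $O(\ve)$ with $\gamma'(0)$. Starting from a smaller $\ve$, we obtain:

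\begin{cor}\label{Cmodel}
In Lemma \ref{Lmodel}, after increasing $L$, one can take $\gamma$ tangent to $\lambda(p)$.
\end{cor}

The line field is almost geodesic. This does not follow from a single coordinate square, because two points that are close in $\Hy$ may be very far apart in the coordinates $(x,y)$.

\begin{lem}\label{Lgeo}
Given $\eta>0$, there is $L$ such that the following holds. Let $p$ have depth $>L$, let $\Gamma$ be the geodesic tangent to $\lambda(p)$, and let $q\in\Gamma$ with $\dist(p,q)\le1$. Then $\lambda(q)$ makes an angle less than $\eta$ with $\Gamma$.
\end{lem}

\begin{proof}
Suppose not, and take a sequence of counterexamples with depths tending to infinity. Applying isometries, we keep $q$ and $\Gamma$ fixed. Along a subsequence, $p$ converges to a point $p_*\in\Gamma$ with $\dist(p_*,q)\le1$, and $\lambda(q)$ converges to the tangent line of a geodesic $\Gamma'$ which crosses $\Gamma$ transversally at $q$.

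By Corollary \ref{Cmodel}, along a further subsequence, one of the two coordinate arcs through $p$ with parameter in $[-3,3]$ converges uniformly to the segment of $\Gamma$ of length $6$ centred at $p_*$. In the same way, a coordinate arc through $q$ converges to the segment of $\Gamma'$ of length $6$ centred at $q$. The limit segments cross transversally at an interior point of both. Hence, far enough in the sequence, the two arcs meet at some point $p'$.

Both arcs then lie in $X_{p'}([-6,6]^2)$. By Lemma \ref{Lmodel} at $p'$, this set is within $o(1)$ of a single geodesic. So the two limit segments lie on one geodesic, a contradiction.
\end{proof}

\subsection{Persistence of folds}
We measure how far the coordinate lines through $p$ are from being straight by the continuous functions
\[
D_i(p):=2-\dist\big(\varphi^i_{-1}(p),\varphi^i_1(p)\big)\ge0,\qquad i=1,2.
\]
Lemma \ref{Lmodel} gives $\min(D_1,D_2)\le2\ve$ at large depth.

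\begin{lem}[Persistence]\label{Lpers}
Given $\ve>0$, there is $L$ such that $D_1$ oscillates by less than $\ve$ along any segment of a $y$-line, \emph{of any length}, all of whose points have depth $>L$. The same is true of $D_2$ along $x$-lines.
\end{lem}

\begin{proof}
By (R3), the segment is the side $\{0\}\times J$ of a coordinate rectangle on $[-L/2,L/2]\times J$. For $y\in J$ consider the arc $x\mapsto X(x,y)$, $|x|\le1$. Its tangent makes the angle $\omega(0,y)-\omega(x,y)$ with the parallel transport of $T_1(X(0,y))$. By \eqref{Haz} and Lemma \ref{Larea}, these angle functions for two values of $y$ differ uniformly by at most $40/\log(L/2)$. By \eqref{dev}, the two arcs are congruent up to an error $C/\log(L/2)$, with $C$ absolute.
\end{proof}

\section{Chebyshev nets on thick triangles: Theorem \ref{T1} revisited}\label{S5}

Convex sets are simply connected. By Lemma \ref{Lnet}, Theorem \ref{T1} is therefore a consequence of the following intrinsic statement.

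\begin{thm}\label{T5}
There is an absolute constant $R_0$ such that $N_{R_0}(\Delta)$ carries no Chebyshev net.
\end{thm}

\begin{rem}[Other ambient spaces]
The proof of Lemma \ref{Lnet} applies to immersions in any three-dimensional space form of curvature $c>-1$. So Theorem \ref{T1} holds in all these spaces, with the same $R_0$.
\end{rem}

\begin{rem}[What is not claimed]
We use compactness in Section \ref{S4}, and we do not compute $R_0$. Corollary \ref{C1} classifies convex sets up to thickening. It is not a criterion for an individual convex domain: the triangle $\Delta$ itself can be immersed \cite{Poz77}. Also, every half-plane contains a copy of $N_{R_0}(\Delta)$, so we recover the half-plane theorem for $C^3$ immersions, but we do not treat the class $C^2$.
\end{rem}

Let us fix the constants. Put
\begin{equation}\label{const}
\eta:=\frac1{50},\qquad \ve:=\frac1{40},\qquad C_0:=1000,\qquad w:=C_0+3,\qquad W:=w+C_0+1 .
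\end{equation}
Take $L>2$ so large that $\lambda$ is defined at depth $>L$, that Corollary \ref{Cmodel} holds with $M=1$ and this $\ve$, and that Lemmas \ref{Lgeo} and \ref{Lpers} hold with these $\eta$ and $\ve$. Set
\[
R_0:=W+L+3 .
\]
From now on we assume, for a contradiction, that $\Omega:=N_{R_0}(\Delta)$ carries a Chebyshev net. Let $\overline N_r$ be the closure of $N_r(\Delta)$. All points of $\overline N_{W+2}$ have depth $>L$. We denote by $o$ the centre of $\Delta$, and put $\rho(p):=\dist(o,p)$. The argument has three parts:
\begin{enumerate}
\item in one of the three ends, $\lambda$ is close to the radial direction from $o$ (Section \ref{S6});
\item points of that end are joined to a fixed compact set by coordinate rectangles which stay near a radial segment (Section \ref{S7});
\item some of these rectangles are almost nested, which is impossible (Section \ref{S8}).
\end{enumerate}

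\section{Proof of Theorem \ref{T5}: choice of a diverging end}\label{S6}

By a \emph{broken ray} we mean a unit speed curve $c:[0,\infty)\to\Hy$ which is geodesic between consecutive integers, and turns by an angle at most $\eta$ at each positive integer. Such curves are close to geodesic rays. This is a standard local-to-global property of $\Hy$, and Appendix \ref{AB} checks it with our constants.

\begin{lem}\label{Lbroken}
Every broken ray $c$ satisfies the following.
\begin{enumerate}
\item[(a)] For $t>0$, the one-sided tangents of $c$ at $c(t)$ make an angle at most $2\eta$ with the outward radial direction from $c(0)$.
\item[(b)] The arc $c([0,t])$ lies within $3\eta$ of the segment $[c(0),c(t)]$.
\item[(c)] As $t\to\infty$, $c(t)$ converges to an ideal point $\zeta$. The convergence is uniform in the closed Poincar\'e disc when $c(0)$ ranges in a compact set. The ray from $c(0)$ to $\zeta$ makes an angle at most $3\eta$ with $c'(0)$.
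\end{enumerate}
\end{lem}

The following proposition is the only place where we use that there are three ends.

\begin{prop}[A diverging end]\label{Pend}
There are a vertex $\xi$ of $\Delta$ and a number $t_0\ge7$ with the following property. Let $\ell$ be the ray from $o$ to $\xi$, and
\[
E:=\{q\in\Hy:\ \dist(q,\ell)\le W,\ \rho(q)\ge t_0\}.
\]
Then at each $q\in E$ the line $\lambda(q)$ makes an angle at most $4\eta$ with the radial direction from $o$.
\end{prop}

\begin{proof}
\textbf{Step 1. Broken rays that follow $\lambda$.} Choose a continuous function $\chi:\Hy\to[0,1]$, equal to $1$ on $\overline N_{W+1}$ and to $0$ outside $N_{W+2}(\Delta)$. Choose also a continuous function $\tau:\R/\pi\Z\to[-\eta,\eta]$ with $\tau(\alpha)=\alpha$ for $|\alpha|\le\eta$.

To a unit vector $v$ we associate a broken ray $c_v$ with $c_v'(0)=v$, by the following rule. At each positive integer time, the direction is rotated by the angle $\chi(p)\tau(\alpha)$, where $p$ is the current point and $\alpha\in\R/\pi\Z$ is the angle from the incoming direction to $\lambda(p)$. Where $\chi=0$ there is no rotation.

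On bounded time intervals $c_v$ depends continuously on $v$. By Lemma \ref{Lbroken}(c), so does its ideal endpoint $\zeta(v)$. Moreover, Lemma \ref{Lgeo} and induction on the edges give
\begin{equation}\label{follow}
\begin{gathered}
\text{if $v$ is tangent to $\lambda$ and $c_v([0,t])\subset\overline N_{W+1}$,}\\
\text{then $\lambda(c_v(t))$ makes an angle at most $\eta$ with $c_v'(t+)$.}
\end{gathered}
\end{equation}
Indeed, each edge arrives within the angle $\eta$ of $\lambda$, so the next edge leaves exactly in the direction of $\lambda$.

\medskip

\textbf{Step 2. The endpoints sweep across a vertex.} The vertices of $\Delta$ cut the ideal circle into three open arcs $I_1,I_2,I_3$, one behind each side. Let $e_i$ be the point at distance $1$ beyond the $i$-th side, on the perpendicular from $o$ to that side. Put $K:=[o,e_1]\cup[o,e_2]\cup[o,e_3]\subset\overline N_1$. Since $K$ is a tree, there is a continuous unit vector field $v$ along $K$ tangent to $\lambda$.

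Seen from $e_i$, the complement of $I_i$ fills the directions within the angle of parallelism $2\arctan e^{-1}<1$ of the direction towards $o$. One of the vectors $\pm v(e_i)$ makes an angle at least $\pi/2$ with the direction towards $o$. By Lemma \ref{Lbroken}(c), the corresponding endpoint $\zeta(\pm v(e_i))$ lies in $I_i$.

The same sign occurs for two values of $i$. After relabelling, and replacing $v$ by $-v$ if needed, we have $\zeta(v(e_1))\in I_1$ and $\zeta(v(e_2))\in I_2$. Let $p(s)$, $0\le s\le1$, run from $e_1$ to $e_2$ inside $K$. Write $c_s:=c_{v(p(s))}$, and let $\tilde\zeta(s)\in\R$ be a continuous determination of the polar angle, about $o$, of the endpoint of $c_s$. The endpoints for $s=0$ and $s=1$ lie in different open arcs. Hence some determination $\tilde\xi$ of the polar angle of some vertex $\xi$ lies strictly between $\tilde\zeta(0)$ and $\tilde\zeta(1)$.

\medskip

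\textbf{Step 3. The rays $c_s$ cover the end.} At a point with $\rho$ large, the radial directions from $o$ and from any point of $K$ differ by less than $\eta$. By Lemma \ref{Lbroken}(a), $\rho$ is strictly increasing along $c_s$ once it exceeds a fixed value. So for all large $t$ the ray $c_s$ meets the circle $\{\rho=t\}$ at exactly one point, and this point depends continuously on $s$. By Lemma \ref{Lbroken}(c), its polar angle has a continuous determination that converges to $\tilde\zeta(s)$ as $t\to\infty$, uniformly in $s$.

By the intermediate value theorem there is $\delta>0$ such that every point with $\rho$ large and polar angle within $\delta$ of $\tilde\xi$ lies on some $c_s$. In particular, if $t_0$ is large enough, every $q\in E$ is of the form $c_s(t)$.

Now $\ell\subset\Delta$, so $q$ and $p(s)$ both belong to the convex set $\overline N_W$. By Lemma \ref{Lbroken}(b), $c_s([0,t])\subset\overline N_{W+1}$. Adding the angle $\eta$ from \eqref{follow}, the angle $2\eta$ from Lemma \ref{Lbroken}(a), and the angle $\eta$ between the two radial directions, we obtain the claim.
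\end{proof}

To record which way the coordinate lines move, we introduce the continuous functions
\[
\sigma_i(p):=\rho\big(\varphi^i_1(p)\big)-\rho\big(\varphi^i_{-1}(p)\big),\qquad i=1,2 .
\]

\begin{cor}\label{Cend}
The following hold on $E$.
\begin{enumerate}
\item[(i)] $\min(D_1,D_2)\le1/20$.
\item[(ii)] If $D_i(p)\le1/2$, then $|\sigma_i(p)|\ge1$.
\item[(iii)] $D_1$ oscillates by less than $1/40$ along any $y$-segment contained in $E$. So does $D_2$ along any $x$-segment contained in $E$.
\end{enumerate}
\end{cor}

\begin{proof}
Items (i) and (iii) are Lemmas \ref{Lmodel} and \ref{Lpers}. For (ii), say $i=1$, and take $\gamma$ and $F$ from Corollary \ref{Cmodel}. Let $\psi$ be the angle between $\gamma$ and the radial line from $o$. The product $\sinh\rho\,\sin\psi$ is constant along $\gamma$. At $p$ we have $\psi\le4\eta<1/10$ and $\rho\ge7$. Hence $\sin\psi\le3/10$ on $\gamma([-1,1])$, and there $|(\rho\circ\gamma)'|\ge0.95$.

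If $D_1(p)\le1/2$, then \eqref{model} gives $|F(1)-F(-1)|\ge3/2-2\ve$. Using \eqref{model} once more,
\[
|\sigma_1(p)|\ge0.95\,(3/2-2\ve)-2\ve>1 .\qedhere
\]
\end{proof}

Properties (i)--(iii) are unchanged if we exchange $T_1$ and $T_2$ or change their signs. They are all that we shall use about $E$.

\section{Descending rectangles}\label{S7}

A coordinate segment $\alpha(s)=\varphi^i_s(p)$, $0\le s\le a$, is called \emph{descending} if $\sigma_i\le-1$ at all its points.

\begin{lem}\label{Ldesc}
Let $\alpha:[0,l]\to\Omega$ be the concatenation of at most two descending segments, going from $q$ to $p$. Then
\begin{equation}\label{desc}
\rho(\alpha(s'))\le\rho(\alpha(s))-\tfrac12(s'-s)+6\qquad\text{for }0\le s\le s'\le l .
\end{equation}
If moreover $\rho(p)\ge7$, then $\dist(p,[o,q])\le C_0$.
\end{lem}

\begin{proof}
On a single descending segment, $\rho$ is $1$-Lipschitz and drops by at least $1$ over each interval of length $2$. This gives \eqref{desc} with $3$ in place of $6$, and the case of two segments follows.

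Put $r:=\rho(p)\ge7$. By \eqref{desc}, $\sinh\rho(\alpha(s))\ge e^{(l-s)/2}\sinh(r-6)$. The polar angles of $p$ and $q$ therefore differ by at most
\[
\int_0^l\frac{ds}{\sinh\rho(\alpha(s))}\le\frac2{\sinh(r-6)} .
\]
So $p$ is within $2\sinh r/\sinh(r-6)\le2\sinh7/\sinh1<940$ of the point at distance $r$ from $o$ on the ray through $q$. Since $r\le\rho(q)+6$, that point is within $6$ of $[o,q]$.
\end{proof}

Put $t_1:=t_0+7$ and
\[
E_0:=\{p\in\Hy:\ \dist(p,\ell)\le W-1,\ \rho(p)\ge t_0+1\}.
\]
The set $E_0$ lies in the interior of $E$.

\begin{prop}[Rectangles reaching a fixed level]\label{Prect}
Let $q$ satisfy $\dist(q,\ell)\le w$ and $\rho(q)>t_1$. Then there is a coordinate rectangle, possibly degenerate, such that:
\begin{enumerate}
\item one corner is mapped to $q$, and the opposite corner to a point of the circle $\{\rho=t_1\}$;
\item its image lies in $E$, and within distance $C_0$ of the segment $[o,q]$.
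\end{enumerate}
\end{prop}

\begin{proof}
The function $\dist(\cdot,\ell)$ is convex, so $[o,q]$ lies within $w$ of $\ell$. With Lemma \ref{Ldesc} and $W-1=w+C_0$, this gives
\begin{equation}\label{trap}
\begin{gathered}
\text{if $p$ is reached from $q$ by at most two descending segments and $\rho(p)\ge t_0+1$,}\\
\text{then $\dist(p,[o,q])\le C_0$ and $p\in E_0$.}
\end{gathered}
\end{equation}

\textbf{Step 1. The first side.} By Corollary \ref{Cend}(i)--(ii), after exchanging the fields and changing a sign if necessary, $D_1(q)\le1/20$ and $\sigma_1(q)\le-1$. Follow the line $\alpha(x):=\varphi^1_x(q)$, $x\ge0$, as long as
\[
\alpha\in E,\qquad\rho>t_1,\qquad D_1<1/4 .
\]
During this time $\sigma_1$ is continuous and $|\sigma_1|\ge1$, so the segment is descending. By \eqref{trap} it stays in $E_0$, so the first condition cannot be the one that fails. By \eqref{desc} the process stops at a finite time $a$. At $p:=\alpha(a)$ we have $\rho(p)=t_1$ or $D_1(p)=1/4$.

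If $\rho(p)=t_1$, the segment $\alpha([0,a])$ is the required rectangle. From now on we assume that $\rho(p)>t_1$ and $D_1(p)=1/4$.

\medskip

\textbf{Step 2. The second side.} By (i), $D_2(p)\le1/20$. Choose the sign of $T_2$ so that $\sigma_2(p)\le-1$, and follow $\beta(y):=\varphi^2_y(p)$, $y\ge0$. As long as $\beta$ stays in $E$, item (iii) gives
\[
D_1(\beta(y))\ge\frac14-\frac1{40}>\frac1{20},\qquad\text{and therefore}\qquad D_2(\beta(y))\le\frac1{20}.
\]
In other words, the fold met by the $x$-line persists, and it keeps the $y$-line straight. So $\beta$ is descending. By \eqref{trap} and \eqref{desc}, it stays in $E_0$ until it first reaches $\{\rho=t_1\}$, at a finite time $b$.

\medskip

\textbf{Step 3. Filling the rectangle.} Let $\mathcal B$ be the set of $b'\in[0,b]$ for which there is a coordinate rectangle $Y:[0,a]\times[0,b']\to E$ with $Y(x,0)=\alpha(x)$. Then $Y(a,y)=\beta(y)$. The set $\mathcal B$ is an interval containing $0$. It is closed by (R1) and (R3), because $E$ is closed and its points have depth $>2$.

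Let $b'\in\mathcal B$. Apply (iii) to the $y$-segments issued from the side $\alpha$, and to the $x$-segments issued from the side $\beta$. On the whole rectangle we get
\[
D_1\le\frac14+\frac1{40}\le\frac12,\qquad D_2\le\frac1{20}+\frac1{40}\le\frac12 .
\]
By (ii), $|\sigma_1|\ge1$ and $|\sigma_2|\ge1$ there. Both functions are negative at $Y(a,0)=p$, so $\sigma_1,\sigma_2\le-1$ everywhere on the rectangle.

Thus each point $Y(x,y)$ is reached from $q$ by two descending segments, and two more lead from it to $\beta(b')$. The latter fact and \eqref{desc} give
\[
\rho(Y(x,y))\ge\rho(\beta(b'))-6\ge t_0+1 .
\]
By \eqref{trap}, the image of $Y$ lies in $E_0$ and within $C_0$ of $[o,q]$. As $E_0$ lies in the interior of $E$, property (R3) shows that $\mathcal B$ is open in $[0,b]$. Hence $b\in\mathcal B$, and the rectangle for $b'=b$ has the required properties.
\end{proof}

\section{End of proof of Theorem \ref{T5}}\label{S8}

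Choose points $q_n$ with
\[
\dist(q_n,\ell)=w,\qquad t_1<\rho(q_n)\to\infty .
\]
We apply Proposition \ref{Prect} to each of them. Expressed in the original fields $T_1,T_2$, and with the origin of coordinates at the corner opposite to $q_n$, the result is a coordinate rectangle $Z_n:P_n\to E$. Here $P_n\subset\R^2$ is the rectangle with sides parallel to the axes and opposite corners $0$ and $u_n=(a_n,b_n)$, and
\begin{equation}\label{Zn}
Z_n(u_n)=q_n,\qquad p_n:=Z_n(0)\in E\cap\{\rho=t_1\},\qquad Z_n(P_n)\text{ lies within $C_0$ of }[o,q_n].
\end{equation}

\medskip

\textbf{Step 1. A subsequence.} The set $E\cap\{\rho=t_1\}$ is compact. Passing to a subsequence, we may assume that $p_n\to p_\infty$, and that each of the sequences $(a_n)$, $(b_n)$ either converges or tends monotonically to $\pm\infty$ with constant sign. The map $X_{p_\infty}$ is a local diffeomorphism at $0$, so $p_n=X_{p_\infty}(v_n)$ with $v_n\to0$.

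Let $|\cdot|_\infty$ be the maximum norm on $\R^2$. We can fix $n$ so large that, for all $m>n$,
\begin{equation}\label{nest}
|v_n-v_m|_\infty\le\tfrac12,\qquad\text{and $P_n$ lies within $\tfrac12$ of $P_m$ for }|\cdot|_\infty .
\end{equation}

\medskip

\textbf{Step 2. The rectangles are almost nested.} Let $m>n$ and $v:=v_n-v_m$. By (R3), extend $Z_m$ to the rectangle $P_m^+$ obtained by enlarging $P_m$ by $1$ on each side. By (R1), applied to $Z_m$ and $X_{p_\infty}(v_m+\cdot)$, we have $Z_m(v)=p_n=Z_n(0)$. By \eqref{nest}, $v+P_n\subset P_m^+$. A second use of (R1) gives $Z_m(v+u)=Z_n(u)$ for all $u\in P_n$. In particular,
\[
q_n=Z_m(v+u_n)\in Z_m(P_m^+).
\]
Coordinate lines have unit speed, so $q_n$ is within distance $2$ of $Z_m(P_m)$. By \eqref{Zn},
\begin{equation}\label{last}
\dist(q_n,[o,q_m])\le C_0+2\qquad\text{for all }m>n .
\end{equation}

\medskip

\textbf{Step 3. The contradiction.} Keep $n$ fixed and let $m\to\infty$. Since $q_m\to\xi$, the segments $[o,q_m]$ converge to $\ell$ uniformly on compact sets. Hence \eqref{last} yields
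\[
C_0+3=w=\dist(q_n,\ell)\le C_0+2,
\]
which is absurd. This proves Theorem \ref{T5}, and with it Theorem \ref{T1}. \qed

\subsection{Proof of Corollary \ref{C1}}
Clearly (1) implies (2). A closed convex set with three points at infinity contains the ideal triangle that they span, so (2) implies (3) by Theorem \ref{T1}. Finally, the closure of $N_R(C)$ has the same points at infinity as $C$, so (3) implies (1) by Theorem \ref{T2}. \qed

\subsection{Proof of Corollary \ref{C2}}
In each case we find a local isometry from $N_{R_0}(\Delta)$ into the given surface.

\smallskip

(a) Let $\Delta$ be spanned by the three centres. Three large horodiscs with these centres cover $\Delta$. Their $R_0$-neighbourhoods are again horodiscs, and they cover $N_{R_0}(\Delta)$.

\smallskip

(b) The only points at infinity of $N_{R_0}(\Delta)$ are the vertices of $\Delta$. In each of the three open arcs between them, choose a monotone sequence indexed by $\Z$ which converges to the two ends of the arc. We can take consecutive terms so close that the geodesic joining them misses the closure of $N_{R_0}(\Delta)$. These geodesics bound a convex ideal polygon containing $N_{R_0}(\Delta)$. It has countably many points at infinity, so it contains no half-plane.

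\smallskip

(c) The limit set of a non-elementary Fuchsian group has at least three points, so its convex hull contains an ideal triangle $\Delta$. The covering projection maps $N_{R_0}(\Delta)$ into the $R_0$-neighbourhood of the convex core. \qed

\appendix

\section{Proof of Lemma \ref{Lnet}}\label{AA}

The second fundamental form $\II$ is of class $C^1$ and has determinant $-1$. Since $\Omega$ is simply connected, its null directions are spanned by two global $C^1$ unit fields $T_1,T_2$. After choosing the sign of the normal,
\[
\II(T_1,T_1)=\II(T_2,T_2)=0,\qquad\II(T_1,T_2)=\sin\omega .
\]
Let $J$ be the rotation by $\pi/2$. From $JT_1=(T_2-\cos\omega\,T_1)/\sin\omega$ and $JT_2=(\cos\omega\,T_2-T_1)/\sin\omega$ we get
\[
\II(JT_1,T_1)=1,\qquad\II(JT_1,T_2)=-\cos\omega,\qquad\II(JT_2,T_1)=\cos\omega .
\]
Write $\nabla_{T_1}T_1=k\,JT_1$ and $\nabla_{T_2}T_1=\mu\,JT_1$. Then $\nabla_{T_1}T_2=(k+T_1\omega)JT_2$, and
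\[
\begin{aligned}
(\nabla_{T_1}\II)(T_2,T_1)&=\cos\omega\;T_1\omega-(k+T_1\omega)\cos\omega+k\cos\omega=0,\\
(\nabla_{T_2}\II)(T_1,T_1)&=-2\mu .
\end{aligned}
\]
The Codazzi equation gives $\mu=0$, that is, $\nabla_{T_2}T_1=0$. The other identity in \eqref{Cheb} follows by symmetry. In a space form of curvature $c>-1$, the same computation applies to $\II/\sqrt{1+c}$. \qed

\section{Proof of Lemma \ref{Lbroken}}\label{AB}

Let $(r,\phi)$ be polar coordinates centred at $c(0)$, and let $\psi$ be the angle between $c'$ and $\partial_r$. On the first edge $\psi=0$ and $\phi$ is constant. Along each edge, $r'=\cos\psi$ and the product $\sinh r\,\sin\psi$ is constant.

Suppose that $\psi\le2\eta$ at the start of an edge. Then $\psi$ does not increase along it, and $r$ increases by at least $\cos2\eta$. So $\sin\psi$ is multiplied by at most $e^{-\cos2\eta}<0.4$, and $\psi\le\eta$ at the end of the edge. The next turn adds at most $\eta$. By induction, $\psi\le2\eta$ throughout. This proves (a), and also that $r$ is increasing with $r(t)\ge t/2$.

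Next, $|d\phi/dr|=\tan\psi/\sinh r\le3\eta/\sinh r$, and
\[
\int_r^\infty\frac{d\varrho}{\sinh\varrho}\le\int_r^\infty\frac{\cosh\varrho}{\sinh^2\varrho}\,d\varrho=\frac1{\sinh r}.
\]
Therefore
\[
|\phi(t')-\phi(t)|\le\frac{3\eta}{\sinh\max(r(t),1)}\qquad\text{for }0<t\le t' .
\]
Multiplying by $\sinh r(t)$ shows that $c(t)$ is within $3\eta$ of the point of $[c(0),c(t')]$ at distance $r(t)$ from $c(0)$, which is (b). The same estimate shows that $\phi(t)$ converges at a uniform rate, to a limit within $3\eta$ of its initial value. This is (c). \qed

\end{document}
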